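\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\qand}{\quad\textrm{and}\quad}
\DeclareMathOperator{\Wei}{Wei}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\mob}{mob}

\begin{document}

\title[An elementary proof of extreme value laws on spheres]{An elementary proof of the extreme value laws for intrinsic Diophantine approximation on spheres}
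\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodnik and Ouaggag proved Weibull and Poisson limit laws for the best rational
approximations on the sphere $S^d$, $d\geq 3$, sampled along sparse sets of times.
We give a short self-contained proof, in which homogeneous dynamics is replaced by
Gauss sums and Poisson summation. The sampling times and the gaps between them may
tend to infinity arbitrarily slowly.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^d$ be the unit sphere in $\bR^{d+1}$ and $\mu$ its rotation-invariant
probability measure. In \emph{intrinsic} Diophantine approximation one asks how
close a point $\alpha\in S^d$ comes to the rational points of the sphere itself.
At height $e^t$, $t>0$, this is measured by
\begin{equation}\label{eq:kt}
k_t(\alpha):=\min\Big\{\sqrt{q\,e^t}\,\Big\|\alpha-\frac pq\Big\|\;:\;
p\in\bZ^{d+1},\ q\in\bN,\ \frac pq\in S^d,\ q<e^t\Big\}.
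\end{equation}
The normalisation comes from the Dirichlet theorem of Kleinbock and Merrill
\cite{KM}, by which $k_t(\alpha)$ is bounded in terms of $d$ alone. Gorodnik and
Ouaggag \cite{GO} determined the distribution of the small values of $k_t$ as $t$
runs over a sparse set. Our aim is to prove their results by elementary means.

For a finite set $\bT\subset\bR_+$, write
$\widetilde k_{\bT}:=\min_{t\in\bT}k_t$. We denote by $\Wei(\lambda,a)$ the
\emph{Weibull law}, whose distribution function is $1-\exp(-(\xi/\lambda)^a)$ for
$\xi\geq0$, and by $\Longrightarrow$ convergence in distribution with respect to
$\mu$.

\begin{thm}\label{th:weibull}
For every $d\geq3$ there is a constant $m_d>0$ with the following property. If
$\bT_n\subset\bR_+$ are finite sets such that
\begin{equation}\label{eq:sparse}
|\bT_n|\to\infty\qand
g_n:=\min_{t\neq t'\in\bT_n}\{t,t',|t-t'|\}\to\infty,
\end{equation}
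then
\[
|\bT_n|^{1/d}\cdot\widetilde k_{\bT_n}\Longrightarrow\Wei\big(m_d^{-1/d},d\big).
\]
\end{thm}

As in \cite{GO}, this comes from a limit law for the counting function
\[
\cK_{\bT}(\alpha,\tau):=\#\{t\in\bT:\ k_t(\alpha)<\tau\}.
\]
We write $\Poi(m)$ for the Poisson law of mean $m$.

\begin{thm}\label{th:poisson}
With $d$, $m_d$ and $(\bT_n)$ as in Theorem \ref{th:weibull}, we have
\[
\cK_{\bT_n}\big(\cdot\,,|\bT_n|^{-1/d}\tau\big)\Longrightarrow\Poi(m_d\tau^d)
\qquad\text{for all $\tau>0$.}
\]
\end{thm}

Theorem \ref{th:poisson} implies Theorem \ref{th:weibull}, because
\[
\mu\big\{|\bT_n|^{1/d}\,\widetilde k_{\bT_n}\geq\xi\big\}
=\mu\big\{\cK_{\bT_n}(\cdot\,,|\bT_n|^{-1/d}\xi)=0\big\}\longrightarrow e^{-m_d\xi^d}.
\]
Theorems 1.1 and 1.2 of \cite{GO} are these statements under the stronger
assumption $g_n/\log|\bT_n|\to\infty$. For bounded gaps the conclusions can fail
(Remark \ref{rem:sharp}). The constant $m_d$ is given explicitly in \eqref{eq:md}.

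Poisson laws in metric number theory begin with Doeblin's work \cite{Doeblin} on
large partial quotients. Sullivan \cite{Sullivan} used the disjointness of
horoballs to show that approximation events are independent up to a constant
factor, and Pollicott \cite{Pollicott} found the limit law for the maximal
excursions of modular geodesics. For Poisson laws on spaces of lattices, see
Dolgopyat, Fayad and Liu \cite{DFL} and Bj\"orklund and Gorodnik \cite{BG1}. The
proof in \cite{GO}, which is the only earlier one known to us, follows
\cite{BG1}. It transfers the problem to a space of lattices on the light cone,
computes the volumes of cusp neighbourhoods by reduction theory, smooths these
neighbourhoods, and applies the effective equidistribution of all orders that
Ouaggag \cite{Ouaggag} derived from \cite{BG2}.

We work on the sphere and use none of these steps. The set $\{k_t<\eps\}$ is a
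disjoint union of caps \emph{centred at rational points}. The conditional
probability of a later event of this kind, given one such cap, is a sum over the
rational points in the cap. Correlations of all orders therefore follow by
iterating a single counting estimate (Proposition \ref{prop:count}). The small
parameter $\eps^d$ factors out of the sum, so that no rate of convergence is
needed. The count is elementary because the centre is rational: in a suitable
integral basis the equation of the light cone is linear in one variable, and thus
reduces to a congruence.

The tools used for the count are classical. We follow the usual computation of the
Fourier expansion of an Eisenstein series at a cusp (compare Kelmer and Yu
\cite{KY1}), estimating the non-constant terms crudely, and we remove the weights
by Karamata's method \cite{Karamata}. Counts with power savings are known on the
whole sphere \cite{KY1}, \cite{BuGr}, and in shrinking neighbourhoods by the work
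of Kelmer and Yu \cite{KY2} and of Huang, Schindler and Shute \cite{HSS}. What
matters here is uniformity in the rational centre, and we do not use these results.
The packing arguments behind our upper bounds are in the spirit of
\cite{Sullivan}. The light cone and the forms $L_\pm$ are adapted from \cite{KM}
and \cite{GO}, and we conclude by the method of moments, as in \cite{BG1} and
\cite{GO}.

\subsection*{Organisation of the paper}
After the preliminaries of Section \ref{sec:notation}, we count rational points in
caps in Section \ref{sec:count}; only there do we need $d\geq3$. Section
\ref{sec:volume} turns the count into conditional volume estimates, and Section
\ref{sec:proof} deduces Theorem \ref{th:poisson}.

\section{Notation}\label{sec:notation}

Implied constants depend only on $d$, unless a subscript indicates otherwise. We
write $\ee(\xi):=e^{2\pi i\xi}$. For $x\in S^d$, let
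$B(x,\rho):=\{\alpha\in S^d:\|\alpha-x\|<\rho\}$. Integration in the variable
$\vartheta=\|\alpha-x\|^2/4$ shows that, for $0<\rho\leq2$, this cap has measure
\begin{equation}\label{eq:cap}
V(\rho):=\frac{\Gamma(d)}{\Gamma(d/2)^2}\int_0^{\rho^2/4}
\big(\vartheta(1-\vartheta)\big)^{d/2-1}\,d\vartheta .
\end{equation}
Thus $V(\rho)\asymp\rho^d$, and $V(\rho)\sim b_d\rho^d$ as $\rho\to0$, where
$b_d:=2^{1-d}\,\Gamma(d)/(d\,\Gamma(d/2)^2)$.

On $\bR^{d+2}=\bR^{d+1}\times\bR$ we use the forms
\[
\langle(p,q),(p',q')\rangle:=p\cdot p'-qq'\qand Q(w):=\langle w,w\rangle,
\]
for which the lattice $\bZ^{d+2}$ is self-dual. Let $\cR:=S^d\cap\bQ^{d+1}$. The
\emph{height} $h(x)$ of $x\in\cR$ is the least common denominator of its
coordinates, so that $v_x:=h(x)(x,1)$ is a primitive integral zero of $Q$. For
distinct $x,y\in\cR$, the number
\begin{equation}\label{eq:pairing}
-\langle v_x,v_y\rangle=\tfrac12\,h(x)h(y)\,\|x-y\|^2
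\end{equation}
is a positive integer, and hence
\begin{equation}\label{eq:sep}
\|x-y\|>\big(h(x)h(y)\big)^{-1/2}.
\end{equation}

For $x\in\cR$ we put
\[
\cN(x,\rho,N):=\#\{y\in\cR:\ 0<\|y-x\|<\rho,\ h(y)<N\}.
\]
Then
\begin{equation}\label{eq:packing}
\cN(x,\rho,N)\ll(\rho N)^d\qquad\text{for $N\geq h(x)$.}
\end{equation}
Indeed, by \eqref{eq:sep} there is nothing to count unless $\rho>1/N$, and in that
case the caps of radius $1/(2N)$ about the points counted are disjoint and lie in
$B(x,2\rho)$.

\section{Rational points in caps and lattice vectors on the light cone}\label{sec:count}

From now on $d\geq3$. The goal of this section is the following estimate.

\begin{prop}\label{prop:count}
There is $c_d>0$, depending only on $d$, such that
\[
\cN(x,\rho,N)\sim c_d\,V(\rho)\,N^d\qquad\text{as}\quad h(x)\rho^2N\to\infty,
\]
uniformly over $x\in\cR$ and $0<\rho\leq2/h(x)$.
\end{prop}

We first choose coordinates adapted to $x\in\cR$. Since $v:=v_x$ is primitive,
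there is $f\in\bZ^{d+2}$ with $\langle v,f\rangle=-1$. The Gram matrix of $v,f$
has determinant $-1$, so that
\[
\bZ^{d+2}=\bZ v\oplus\bZ f\oplus\Lambda,\qquad
\Lambda:=\bZ^{d+2}\cap\{v,f\}^\perp .
\]
Comparing signatures and determinants, we see that $\Lambda$ is a positive
definite self-dual lattice of rank $d$. We write $|z|^2:=Q(z)$ for
$z\in\Lambda\otimes\bR$. Then
\begin{equation}\label{eq:Q}
Q(jv+\ell f+z)=|z|^2+\ell^2Q(f)-2j\ell .
\end{equation}

Let $v^*:=h(x)^{-1}(-x,1)$, and define $L_+(w):=-\langle w,v\rangle$ and
$L_-(w):=-\langle w,v^*\rangle$. Thus $L_+$ is the coordinate $\ell$, and for
$y\in\cR$,
\begin{equation}\label{eq:Lpm}
L_+(v_y)=2h(x)h(y)\,\vartheta_y,\qquad
L_-(v_y)=\frac{2h(y)}{h(x)}\,(1-\vartheta_y),\qquad
\text{where }\vartheta_y:=\frac{\|y-x\|^2}4 .
\end{equation}
The integral zeros $w$ of $Q$ with $L_+(w)>0$ are the positive integer multiples
of the vectors $v_y$, $y\in\cR\setminus\{x\}$. By \eqref{eq:Q}, they correspond
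bijectively to the pairs $(\ell,z)\in\bN\times\Lambda$ with
\begin{equation}\label{eq:cong}
|z|^2+\ell^2Q(f)\equiv0\pmod{2\ell}.
\end{equation}
Since $L_+(v^*)=2$, we have $v^*\in\bR v+2f+2z_0$ for some
$z_0\in\Lambda\otimes\bR$. For $w$ as above, $w-\frac\ell2v^*$ lies in
$\bR v+(z-\ell z_0)$. As $Q(w)=Q(v^*)=0$, evaluating $Q$ at this vector gives
\begin{equation}\label{eq:gaussian}
\ell\,L_-(w)=|z-\ell z_0|^2 .
\end{equation}

We shall detect \eqref{eq:cong} by Gauss sums. In the rest of this section, $q$
denotes the order of an element $\beta\in\bQ/\bZ$. For $M=\Lambda$ or
$M=\bZ^{d+2}$, of rank $r$, and for $\lambda\in M$, put
\[
G_M(\beta,\lambda):=q^{-r}\sum_{z\in M/qM}
\ee\big(\beta Q(z)+\langle\lambda,z\rangle/q\big).
\]
Expanding the square and using that $M$ is self-dual, we get the standard bound
\begin{equation}\label{eq:gauss}
|G_M(\beta,\lambda)|^2\leq q^{-2r}\sum_{z'\in M/qM}
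\Big|\sum_{z\in M/qM}\ee\big(2\beta\langle z',z\rangle\big)\Big|
=\Big(\frac{\gcd(2,q)}q\Big)^{r}.
\end{equation}
We set $\gamma(\beta):=G_{\bZ^{d+2}}(\beta,0)$ and define
\begin{equation}\label{eq:series}
\fS:=\sum_{\beta\in\bQ/\bZ}\gamma(\beta)\qand
\sigma(\ell):=\sum_{\beta:\ q\mid2\ell}\ee\big(\beta\ell^2Q(f)\big)\,G_\Lambda(\beta,0).
\end{equation}
Here $\fS$ is the singular series of $Q$. It converges absolutely by
\eqref{eq:gauss}, and, unlike $\sigma$, it is defined without reference to $x$.

\begin{lem}\label{lem:mean}
We have $\fS>0$, and
$\sum_{1\leq\ell\leq X}\sigma(\ell)=\fS X+O(X^{1/2})$ for all $X>0$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem, $\fS=\prod_p\fS_p$, where $\fS_p$ is the sum of
$\gamma(\beta)$ over the $\beta$ whose order is a power of the prime $p$. Each
$\fS_p$ is real, since $\gamma(-\beta)=\overline{\gamma(\beta)}$. From
\eqref{eq:gauss} and $\gamma(1/2)=0$ we obtain
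$|\fS_p-1|\leq\sum_{i\geq1}p^{-id/2}<1$ for every $p$. Hence $\fS>0$.

Let $\sigma_\beta(\ell)$ be the average of $\ee(\beta Q(jv+\ell f+z))$ over
$j\in\bZ/q\bZ$ and $z\in\Lambda/q\Lambda$. This function of $\ell$ has period $q$
and mean value $\gamma(\beta)$. By \eqref{eq:Q}, it equals
$\ee(\beta\ell^2Q(f))G_\Lambda(\beta,0)$ if $q\mid2\ell$ and vanishes otherwise,
so that $\sigma=\sum_\beta\sigma_\beta$. At most $2X/q$ integers $\ell\in[1,X]$
satisfy $q\mid2\ell$. By \eqref{eq:gauss}, the difference
\[
\sum_{1\leq\ell\leq X}\sigma_\beta(\ell)-\gamma(\beta)X
\]
is therefore $O(q^{-d/2-1}X)$. It has period $q$ in $X$, so it is in fact
$O(q^{-d/2-1}\min(X,q))$. Summing over $\beta$, we get a total error
$\ll\sum_{q\geq1}q^{-3/2}\min(X,q)\ll X^{1/2}$.
\end{proof}

Next we count rational points with exponential weights, which are Gaussian in $z$
by \eqref{eq:gaussian}.

\begin{lem}\label{lem:laplace}
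Let $C_d:=\pi^{d/2}\,\Gamma(d/2)\,\fS/(2\zeta(d))$. For all $x\in\cR$ and $s,u>0$,
\begin{equation}\label{eq:laplace}
\sum_{y\in\cR\setminus\{x\}}e^{-sL_-(v_y)-uL_+(v_y)}
=(su)^{-d/2}\Big(C_d+O\big(u^{1/2}+s^{d/2}u^{-1}\big)\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\Theta(s,u)$ be the sum of $e^{-sL_-(w)-uL_+(w)}$ over all integral zeros $w$
of $Q$ with $L_+(w)>0$, primitive or not. Put
$F_\ell(z):=\exp(-s|z-\ell z_0|^2/\ell)$. By \eqref{eq:cong} and
\eqref{eq:gaussian},
\begin{equation}\label{eq:theta}
\Theta(s,u)=\sum_{\ell\geq1}\frac{e^{-u\ell}}{2\ell}\sum_{\beta:\ q\mid2\ell}
\ee\big(\beta\ell^2Q(f)\big)\sum_{z\in\Lambda}\ee\big(\beta|z|^2\big)F_\ell(z).
\end{equation}
With $R:=(\pi\ell/s)^{1/2}$, the Fourier transform of $F_\ell$ satisfies
$\widehat F_\ell(0)=R^d$ and $|\widehat F_\ell(\xi)|=R^de^{-\pi R^2|\xi|^2}$.
Poisson summation on each coset of $q\Lambda$, together with \eqref{eq:gauss},
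gives
\begin{align*}
\sum_{z\in\Lambda}\ee\big(\beta|z|^2\big)F_\ell(z)
&=\sum_{\lambda\in\Lambda}G_\Lambda(\beta,\lambda)\,\widehat F_\ell(\lambda/q)\\
&=G_\Lambda(\beta,0)R^d
+O\Big(q^{-d/2}R^d\sum_{\lambda\neq0}e^{-\pi R^2|\lambda|^2/q^2}\Big).
\end{align*}
Distinct points of $\Lambda$ are at distance at least $1$, so that
$\#\{\lambda:0<|\lambda|\leq r\}\leq(3r)^d$ for all $r>0$. The last sum is
therefore $O((q/R)^d)$, and the error term is $O(q^{d/2})=O(\ell^{d/2})$. There
are $2\ell$ values of $\beta$ for each $\ell$ in \eqref{eq:theta}, whence
\[
\Theta(s,u)=\frac12\Big(\frac\pi s\Big)^{d/2}
\sum_{\ell\geq1}\sigma(\ell)\,\ell^{d/2-1}e^{-u\ell}
+O\Big(\sum_{\ell\geq1}\ell^{d/2}e^{-u\ell}\Big).
\]
By Lemma \ref{lem:mean} and partial summation, the first sum equals
$\fS\,\Gamma(d/2)u^{-d/2}+O(u^{(1-d)/2})$. Thus, for all $s,u>0$,
\begin{equation}\label{eq:theta2}
\Theta(s,u)=\zeta(d)\,C_d\,(su)^{-d/2}
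+O\big(s^{-d/2}u^{(1-d)/2}\big)+O\big(u^{-d/2-1}\big).
\end{equation}
The three terms are homogeneous in $(s,u)$ of degrees $-d$, $\frac12-d$ and
$-\frac d2-1$, all less than $-1$. We may therefore apply M\"obius inversion: the
left-hand side of \eqref{eq:laplace} equals $\sum_{i\geq1}\mob(i)\,\Theta(is,iu)$,
where $\mob$ is the M\"obius function. Inserting \eqref{eq:theta2} proves the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Consider any sequence of triples $(x,\rho,N)$ with $h(x)\rho\leq2$ and
$h(x)\rho^2N\to\infty$, and put
\[
\theta:=\rho^2/4,\qquad X:=2h(x)\theta N,\qquad Y:=2N/h(x).
\]
Then $Y\geq X\to\infty$. Passing to a subsequence, we may assume that
$\theta\to\theta_0\in[0,1]$. Let $\nu$ be the measure on $[0,\infty)^2$ to which
each $y\in\cR\setminus\{x\}$ contributes the mass $(XY)^{-d/2}$ at the point
\[
(a,b)=\Big(\frac{L_-(v_y)}Y,\frac{L_+(v_y)}X\Big)
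=\frac{h(y)}N\Big(1-\vartheta_y,\ \frac{\vartheta_y}\theta\Big);
\]
see \eqref{eq:Lpm}. Since $a+\theta b=h(y)/N$, we have
\[
\cN(x,\rho,N)=(XY)^{d/2}\,\nu(D_\theta),\qquad
D_\theta:=\{(a,b):\ 0<b<a+\theta b<1\}.
\]
Let $d\nu_\infty:=C_d\,\Gamma(d/2)^{-2}(ab)^{d/2-1}\,da\,db$. For fixed $s,u>0$,
Lemma \ref{lem:laplace} applied at $(s/Y,u/X)$ gives
\[
\int e^{-sa-ub}\,d\nu=C_d(su)^{-d/2}+O_{s,u}\big(X^{-1/2}+XY^{-d/2}\big)
\longrightarrow\int e^{-sa-ub}\,d\nu_\infty .
\]
It follows that $\int\varphi\,d\nu\to\int\varphi\,d\nu_\infty$ for every
$\varphi\in C_c([0,\infty)^2)$, because, by Weierstrass' theorem,
$e^{a+b}\varphi(a,b)$ is a uniform limit of polynomials in $e^{-a}$ and $e^{-b}$.

Now $D_\theta$ is the triangle with vertices $(0,0)$, $(1,0)$ and $(1-\theta,1)$.
Its indicator function eventually lies between two fixed functions in
$C_c([0,\infty)^2)$ whose $\nu_\infty$-integrals are as close as we wish to
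$\nu_\infty(D_{\theta_0})>0$. Hence $\nu(D_\theta)\sim\nu_\infty(D_\theta)$.
Substituting $(a,b)=r(1-\vartheta,\vartheta/\theta)$ and using \eqref{eq:cap}, we
find
\[
\nu_\infty(D_\theta)=\frac{C_d\,\theta^{-d/2}}{\Gamma(d/2)^2}\int_0^1r^{d-1}\,dr
\int_0^\theta\big(\vartheta(1-\vartheta)\big)^{d/2-1}\,d\vartheta
=\frac{C_d}{d!}\,\theta^{-d/2}\,V(\rho).
\]
As $XY=4\theta N^2$, the proposition holds with $c_d:=2^dC_d/d!$.
\end{proof}

\section{Volume estimates}\label{sec:volume}

Let $\eps,\delta\in(0,1/2)$. In this section, $o(1)$ denotes a quantity that tends
to zero as $(\eps,\delta)\to(0,0)$, uniformly in all other parameters. The minimum
in \eqref{eq:kt} is attained at a reduced fraction, so that for $t>0$,
\begin{equation}\label{eq:union}
\{k_t<\eps\}=\bigcup_{y\in\cR:\ h(y)<e^t}B\Big(y,\frac{\eps}{\sqrt{h(y)e^t}}\Big).
\end{equation}
We call the caps in \eqref{eq:union} with $h(y)\geq\delta e^t$ the
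\emph{$t$-caps}, and we denote their union by $E_t$. The other caps are
negligible:

\begin{lem}\label{lem:trim}
The $t$-caps are pairwise disjoint, and
$\mu(\{k_t<\eps\}\setminus E_t)\ll\delta^{d/2}\eps^d$.
\end{lem}

\begin{proof}
For every $H>0$, the caps $B\big(y,\frac12(h(y)H)^{-1/2}\big)$ with $h(y)<H$ are
disjoint by \eqref{eq:sep}. With $H=e^t$ this gives the first claim. With
$H=\delta e^t$ it gives $\sum_{h(y)<\delta e^t}(h(y)\delta e^t)^{-d/2}\ll1$, and
the second claim follows on multiplying by $\delta^{d/2}\eps^d$.
\end{proof}

The next lemma says that $E_t$ occupies the same proportion of a much earlier cap
as it does of the whole sphere. With $\omega_d$ the volume of the unit ball in
$\bR^d$, we set
\begin{equation}\label{eq:md}
m_d:=2b_dc_d=\frac{\omega_d\,\fS}{d\,\zeta(d)}>0 .
\end{equation}

\begin{lem}\label{lem:volume}
Let $s,t>0$.
\begin{enumerate}
\item[(i)] If $e^t\geq\delta^{-2}$, then $\mu(E_t)=(m_d+o(1))\,\eps^d$.
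\item[(ii)] Suppose that $e^{t-s}\geq\delta^{-2}$. For an $s$-cap $B$, let $B^-$
be the union of the $t$-caps contained in $B$, and $B^+$ the union of those
meeting $B$. Then $\mu(B^+)\ll\eps^d\mu(B)$.
\item[(iii)] If, in addition, $e^{t-s}\geq\eps^{-3}$ in \textup{(ii)}, then
$\mu(B^\pm)=(m_d+o(1))\,\eps^d\mu(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N:=e^t$. For $x\in\cR$ with $h(x)<\delta N$ and $0<\rho\leq2/h(x)$, let
$S(x,\rho)$ be the total measure of the $t$-caps whose centres lie in $B(x,\rho)$.
The point $x$ is not such a centre. The $t$-cap with centre $y$ has radius at most
$\eps$, so its measure is $(b_d+o(1))\,\eps^dN^{-d}(h(y)/N)^{-d/2}$. Writing
$A(a):=\cN(x,\rho,aN)/(V(\rho)N^d)$, we obtain by partial summation
\[
S(x,\rho)=(b_d+o(1))\,\eps^d\,V(\rho)
\Big[A(1)-\delta^{-d/2}A(\delta)+\frac d2\int_\delta^1A(a)\,a^{-d/2-1}\,da\Big].
\]
By \eqref{eq:packing}, $A(a)\ll a^d$ for $a\geq\delta$, and therefore
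\begin{equation}\label{eq:Supper}
S(x,\rho)\ll\eps^d\,V(\rho).
\end{equation}
Along any sequence of parameters with $\eps,\delta\to0$ and
$h(x)\rho^2N\to\infty$, Proposition \ref{prop:count} gives $A(a)\to c_da^d$ for
each fixed $a>0$. By dominated convergence the bracket tends to $2c_d$, so that
\begin{equation}\label{eq:Sasymp}
S(x,\rho)\sim m_d\,\eps^d\,V(\rho)\qquad
\text{as $\eps,\delta\to0$ and $h(x)\rho^2N\to\infty$.}
\end{equation}

For (i), take $x$ of height $1$ and $\rho=2$. The cap $B(x,2)$ omits only the
point $-x$, which has height $1<\delta N$. Hence $\mu(E_t)=S(x,2)$, and
\eqref{eq:Sasymp} applies.

For (ii) and (iii), write $B=B(x,\rho_0)$, where $\rho_0=\eps(h(x)e^s)^{-1/2}$ and
$h(x)<e^s\leq\delta^2N$. Then $\rho_0>\eps\delta^{-2}/N$, whereas every $t$-cap
has radius at most $\eps\delta^{-1/2}/N<\delta\rho_0$. Thus
\[
S\big(x,(1-\delta)\rho_0\big)\leq\mu(B^-)\leq\mu(B^+)\leq S\big(x,(1+\delta)\rho_0\big).
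\]
Since $h(x)\rho_0<\eps$, both radii are less than $2/h(x)$, and
$V((1\pm\delta)\rho_0)=(1+o(1))\mu(B)$. Now (ii) follows from \eqref{eq:Supper}.
In case (iii) we have $h(x)\rho_0^2N=\eps^2e^{t-s}\geq\eps^{-1}$, so that
\eqref{eq:Sasymp} applies.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{A criterion for Poisson convergence}
We use the method of moments in the following standard form.

\begin{prop}[{\cite[Theorem 8.3.1]{AS}}]\label{prop:moments}
Let $m>0$, and let each $Z_n$ be a finite sum of indicator functions on a
probability space. If the expectation of $\binom{Z_n}r$ tends to $m^r/r!$ for
every $r\geq1$, then $Z_n$ converges in distribution to $\Poi(m)$.
\end{prop}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems \ref{th:weibull} and \ref{th:poisson}]
Fix $\tau>0$. We apply Section \ref{sec:volume} with
\[
\eps:=|\bT_n|^{-1/d}\tau\qand\delta:=e^{-g_n/2},
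\]
which tend to zero by \eqref{eq:sparse}. Note that $e^t\geq\delta^{-2}$ and
$e^{|t-s|}\geq\delta^{-2}$ for all distinct $s,t\in\bT_n$. Let
$Z_n:=\sum_{t\in\bT_n}\chi_{E_t}$. By Lemma \ref{lem:trim},
\[
\mu\big\{\cK_{\bT_n}(\cdot\,,\eps)\neq Z_n\big\}\ll|\bT_n|\,\delta^{d/2}\eps^d
=\delta^{d/2}\tau^d\longrightarrow0,
\]
so it suffices to show that $Z_n\Longrightarrow\Poi(m_d\tau^d)$.

Fix $r\geq1$, and let $t_1<\dots<t_r$ be elements of $\bT_n$. We define unions
$U_i^\pm$ of $t_i$-caps inductively. Put $U_1^\pm:=E_{t_1}$, and let
$U_{i+1}^\pm$ be the union of the sets $B^\pm$, formed with
$(s,t)=(t_i,t_{i+1})$, over the $t_i$-caps $B\subset U_i^\pm$. By induction,
\[
U_r^-\subset E_{t_1}\cap\dots\cap E_{t_r}\subset U_r^+ .
\]
At each step the caps $B$ are disjoint, and hence so are the sets $B^-\subset B$.
Summing the estimates of Lemma \ref{lem:volume} over $B$, we find that
$\mu(E_{t_1}\cap\dots\cap E_{t_r})\ll_r\eps^{dr}$ in all cases, and that
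\[
\mu(E_{t_1}\cap\dots\cap E_{t_r})=(m_d+o(1))^r\,\eps^{dr}
\qquad\text{if $t_{i+1}-t_i\geq3\log(1/\eps)$ for all $i<r$.}
\]
Once $g_n\geq1$, the last condition fails for only
$O_r(|\bT_n|^{r-1}\log(1/\eps))=o(|\bT_n|^r)$ of the $\binom{|\bT_n|}r$ tuples.
Since $|\bT_n|\,\eps^d=\tau^d$, we conclude that
\[
\int_{S^d}\binom{Z_n}r\,d\mu=\sum_{t_1<\dots<t_r}\mu(E_{t_1}\cap\dots\cap E_{t_r})
\longrightarrow\frac{(m_d\tau^d)^r}{r!}.
\]
Proposition \ref{prop:moments} now gives Theorem \ref{th:poisson}, and with it
Theorem \ref{th:weibull}.
\end{proof}

\begin{rem}\label{rem:sharp}
Both conclusions fail for the progressions $\bT_n=\{iL:\ i\in\bN,\ n<i\leq2n\}$,
for every fixed $L>0$. Indeed, let $\eps=n^{-1/d}\tau$. Since
$k_{t+L}\leq e^{L/2}k_t$, the largest $t\in\bT_n$ with $k_t(\alpha)<\eps$, if there
is one, either equals $2nL$ or satisfies $k_t(\alpha)\geq e^{-L/2}\eps$. Lemmas
\ref{lem:trim} and \ref{lem:volume}(i), with $\delta=e^{-nL/2}$, then give
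\[
\limsup_{n\to\infty}\mu\big\{\widetilde k_{\bT_n}<\eps\big\}
\leq\big(1-e^{-dL/2}\big)\,m_d\tau^d,
\]
which is less than $1-e^{-m_d\tau^d}$ when $\tau$ is small.
\end{rem}

\end{document}
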